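# Correlation functions and spin gaps in the doped $N$-chain Hubbard ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** To decide whether dominant superconductivity can coexist with gapless spin modes in a weakly repulsive Hubbard ladder, the one-loop renormalization-group flow is analyzed with the Fermi velocities $v_j$ kept unequal. For every $N\ge3$ we obtain, without numerical input, an interval of interchain hopping in which light doping gaps all the spin modes. Singlet pairing then decays with the exponent $(\sum_jv_j\sum_jv_j^{-1})^{-1/2}<1/N$. The bands left gapless at the previously known fixed point acquire gaps of relative size $\delta^{4/3}U^{1/12}$, where $\delta$ is the velocity mismatch of the outermost bands. This crosses over to $U^{1/2}$ at exponentially small $U$. For three chains, published numerical flows extend the interval to the whole three-band range.

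PACS: 74.20.Mn, 71.27.+a

---

Undoped ladders have a spin gap when the number $N$ of chains is even and gapless spin excitations when it is odd [1]. The doped two-chain Hubbard ladder retains its spin gap and has dominant singlet pairing at weak coupling [2]. It is natural to ask whether the distinction between even and odd $N$ survives doping.

For three chains, Arrigoni found a renormalization-group (RG) fixed point at which two bands are paired and one remains gapless [3]; see also Schulz [4]. Neglecting velocity differences, Kimura, Kuroki and Aoki calculated the correlations there [5]. They obtained pairing decaying as $r^{-1/2}$, together with spin correlations decaying as $r^{-2}$. Lin, Balents and Fisher found similar partially gapped phases by numerical integration for $N=3,4$ [6].

Emery, Kivelson and Zachar then argued that pair tunneling into a gapless band destabilizes such phases [7]. Baruch and Orgad confirmed this for three chains by combining numerical flows with scaling dimensions [8]. In their treatment, the induced gap and the Luttinger parameter depend on residual couplings at the end of the flow. The sharpest results concern two chains. There Gannot, Jiang and Kivelson found secondary gaps smaller than the first by $\sqrt{U/U^*}$, where $\ln(1/U^*)$ grows as the inverse square of the velocity mismatch [9].

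For $N\ge3$, however, the tunneling amplitude out of the paired bands vanishes by symmetry when their velocities are equal. A scaling dimension does not tell us whether the Hubbard interaction generates this amplitude, or how large it is. Here we settle both points for every $N$, on an interval of interchain hopping with at most isolated exceptions. We find a full spin gap for odd and even $N$ alike, and we obtain the induced gaps and the correlation exponents. The statements about the one-loop equations are proved below. The passage from them to correlation functions uses weak-coupling RG and bosonization, as in Refs. [5–9]; it is not a rigorous construction of the lattice ground state.

We consider $N\ge3$ chains with open boundaries across the ladder,

$$H=-t\sum_{m,r,\sigma}(a^\dagger_{m,r+1,\sigma}a_{mr\sigma}+{\rm h.c.})-t_\perp\sum_{m<N,r,\sigma}(a^\dagger_{m+1,r,\sigma}a_{mr\sigma}+{\rm h.c.})+U\sum_{m,r}n_{mr\uparrow}n_{mr\downarrow}.\tag{1}$$

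With $c_j=\cos[\pi j/(N+1)]$, the Fermi velocities are $v_j=[4t^2-(\mu+2t_\perp c_j)^2]^{1/2}$. At $\mu=0$ all bands cross the Fermi level for $t_\perp<t_N\equiv t/c_1$. We call bands $1$ and $N$ *outer* and the others *inner*. Doping splits the outer velocities by

$$\delta=\frac{v_1-v_N}{v_1+v_N}=-\frac{8\mu t_\perp c_1}{(v_1+v_N)^2}.\tag{2}$$

By particle-hole symmetry we may take $\delta>0$. The filling is assumed generic, so that only Cooper and forward scattering conserve momentum.

Put $\bar v=2v_1v_N/(v_1+v_N)$ and $g=U/[\pi(N+1)\bar v]$. Define the weights $\nu_j=\bar v/v_j$ and $\nu_{ij}=2\bar v/(v_i+v_j)$, so that $\nu_1=1-\delta$ and $\nu_N=1+\delta$. In terms of the couplings of Ref. [6], measured in units of $U/(N+1)$, let

- $S=\tilde c^\rho+\frac34\tilde c^\sigma$ and $T=\tilde c^\rho-\frac14\tilde c^\sigma$ be the singlet and triplet Cooper matrices;
- $f=\tilde f^\rho$ and $y=\tilde f^\sigma$ be the forward amplitudes;
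- $x_i=S_{ii}-T_{ii}$.

A prime denotes $d/dl$, where $l=g\ln(t/\text{energy})$. For $i\ne j$, the one-loop equations [6] read

$$\begin{aligned}
S_{ij}'&=-\sum_k\nu_kS_{ik}S_{kj}+\nu_{ij}\big(2f_{ij}S_{ij}+\tfrac32y_{ij}T_{ij}\big),\\
T_{ij}'&=-\sum_k\nu_kT_{ik}T_{kj}+\nu_{ij}\big[(2f_{ij}-y_{ij})T_{ij}+\tfrac12y_{ij}S_{ij}\big],\\
f_{ij}'&=\tfrac14\nu_{ij}(S_{ij}^2+3T_{ij}^2),\qquad y_{ij}'=\nu_{ij}\big[-y_{ij}^2+2T_{ij}(S_{ij}-T_{ij})\big],\\
S_{ii}'&=-\sum_{k\ne i}\nu_kS_{ik}^2-\tfrac34\nu_ix_i^2,\qquad T_{ii}'=-\sum_{k\ne i}\nu_kT_{ik}^2+\tfrac14\nu_ix_i^2 .
\end{aligned}\tag{3}$$

Initially $T=0$, and $S_{ij}=y_{ij}=4f_{ij}$ equals $1$, plus $\frac12$ if $i=j$, plus $\frac12$ if $i+j=N+1$. At $\delta=0$ the problem is symmetric under the exchange $1\leftrightarrow N$.

From now on we multiply $S_{ij}$ and $T_{ij}$ by $\sqrt{\nu_i}$ for each outer index $i$ that they carry, and $f_{1N}$ and $y_{1N}$ by $\nu_{1N}$. The terms of Eq. (3) involving only outer bands then depend on $\delta$ only through a factor $1-\delta^2$. With $j$ an inner band, we abbreviate

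$$(s,u,f,y)=(S,T,f,y)_{1N},\quad x=\frac{x_N+x_1}2,\quad \xi=\frac{x_N-x_1}2,\quad \sigma_j^\pm=\frac{S_{Nj}\pm S_{1j}}2 .$$

We first set $\delta=0$ and let $t_\perp\to t_N$, a limit used at half filling in Ref. [10]. All weights with an inner index then vanish, and the outer bands obey closed equations. Define

$$a=s-u,\quad M=a+x,\quad D=a-x,\quad V=4f-y-4T_{11},\quad h=\tfrac12aV+2uy.$$

Equation (3) becomes

$$\begin{aligned}
M'&=-M^2-2uM+h,& D'&=D^2+2uD+h,& V'&=MD+y^2+8u^2,\\
u'&=\tfrac12(uV+ya),& y'&=-y^2+2ua,
\end{aligned}\tag{4}$$

starting from $M=3$, $y=\frac32$ and $D=V=u=0$. Each right-hand side is nonnegative when its own variable vanishes and the others are nonnegative. All five variables therefore stay nonnegative, and they are positive for $l>0$. Since $D'\ge D^2$, the solution diverges at a finite $l^*$.

To find the direction of divergence, put $G=V+6u+3y+2M$. Using $a=(M+D)/2$, we have

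$$\begin{aligned}
G'&=\tfrac12DG+8u^2+3uV+4uy+\tfrac12MV-uM-\big(2y^2-\tfrac32yM+2M^2\big)\\
&\le\tfrac67\,G\,\big(D+2u+\tfrac14V\big)\le\tfrac67\,G\,D'/D .
\end{aligned}\tag{5}$$

For the first inequality, note that the last bracket of the first line is at least $M^2$. Then compare coefficients, using $MV/14\le M^2+3V^2/14$. The second inequality follows from $h\ge DV/4$.

Thus $G=O(D^{6/7})$, and $D=(l^*-l)^{-1}+O((l^*-l)^{-6/7})$. Integrating the equations for $T_{11}$ and $f$ gives

$$(l^*-l)\,(S_{11},\,s,\,T_{11},\,f,\,u,\,y)\to\big(-\tfrac7{16},\ \tfrac12,\ \tfrac1{16},\ \tfrac1{16},\ 0,\ 0\big).\tag{6}$$

The corrections to these couplings are integrable in $l$. The couplings with an inner index stay bounded, because $(\sigma_j^+)'=-(S_{11}+s)\sigma_j^+$ and $S_{11}+s>0$ near $l^*$. Equation (6) is the familiar $d$-wave ray [2], and for $N=3$ it is the fixed point used in Ref. [5].

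Small deviations from this ray grow as $(l^*-l)^{-\gamma}$ [11]. Apart from a shift of $l^*$, linearization of Eq. (3) gives the following exponents.

(1) Deviations even under $1\leftrightarrow N$ have $\gamma=\pm\frac12$ for each of the pairs $(M,V)$ and $(u,y)$. They have $\gamma=-\frac1{16}$ for $\sigma_j^+$ and $T_{Nj}+T_{1j}$, and $\gamma=0$ otherwise.

(2) Odd deviations have $\gamma=1$ for $\xi$ and $\gamma=\frac{15}{16}$ for $\sigma_j^-$. They have $\gamma=-\frac1{16}$ for $T_{Nj}-T_{1j}$, and $\gamma=0$ otherwise.

These values do not depend on the inner weights, which always multiply two couplings that vanish on the ray. All the even exponents are less than $1$, so the ray attracts an open set of symmetric flows. Hence for every $N$ there is a nonempty maximal interval

$${\cal I}=(t_-,t_N)$$

of $t_\perp$ on which the $\delta=0$ flow converges to Eq. (6). For $N=3$, the numerical integrations of Refs. [3,6] find this fixed point near half filling throughout the three-band range, that is, ${\cal I}=(0,\sqrt2\,t)$. We use those computations only for this statement about the size of ${\cal I}$.

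We now turn to the response to $\delta$. Near the ray, put $X=-x$ and $z=\xi/X$. Divide all couplings by $X$ and use $\vartheta=\ln X$ as the flow parameter, as in Ref. [9]. The ray becomes a fixed point with eigenvalues $\gamma-1$. Define

$$\Xi=\lim_{\vartheta\to\infty}\partial_\delta z\big|_{\delta=0},\qquad J_j=\lim_{\vartheta\to\infty}X^{-15/16}\,\partial_\delta\sigma_j^-\big|_{\delta=0}.\tag{7}$$

To see that the limits exist, note that the even deviations from the fixed point are $O(e^{-\vartheta/3})$. The $\delta$-derivatives of the odd variables obey a linear system. It differs from the constant system at the fixed point only by terms containing an even deviation. In the constant system, $z$ and $\sigma_j^-/X$ obey closed equations with rates $0$ and $-\frac1{16}$, and the other rates are at most $-1$. All the derivatives are therefore bounded, and the corrections to the two quantities in Eq. (7) are integrable.

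These estimates hold uniformly for nearby complex weights. Thus $\Xi$ and $J_j$ are analytic on ${\cal I}$ and continuous as $t_\perp\to t_N$.

The essential point is that they do not vanish at $t_N$. Let $S^-=(S_{NN}-S_{11})/2$, and drop the index $j$. To first order in $\delta$,

$$\xi'=-2x\xi,\qquad (S^-)'=\tfrac34\xi',\qquad(\sigma^-)'=(s-S_{11})\sigma^--S^-\sigma^+ .\tag{8}$$

Initially $\xi=S^-=\frac32\delta$, $\sigma^+=1$ and $\sigma^-=\frac12\delta$. With $E=\exp(-2\int_0^lx\,dl)$, the first two equations give

$$\xi=\tfrac32\delta E,\qquad S^-=\tfrac38\delta(1+3E).$$

By Eq. (6), $E/X$ has a positive limit, so $\Xi>0$.

In the equation for $\sigma^-$ the initial value competes with the source. We therefore introduce

$$w=\frac{\sigma^-}{\sigma^+}-\frac{S^-}{2s},\qquad w(0)=0,\qquad w'=2sw-\Big(\frac{S^-}{2s}\Big)'.\tag{9}$$

We claim that $S^-/s$ decreases strictly. Put $R=V+y-x$, which satisfies $R(0)=0$ and $R'=2s^2+6u^2$. Equation (3) gives

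$$\Big(\ln\frac{s}{S^-}\Big)'=\frac{R-x\chi}{2}+\frac{3yu}{2s},\qquad\chi=\frac{3(1-E)}{1+3E}>-1 .\tag{10}$$

The last term is positive, so it suffices to show $R\ge x\chi$.

If $x<0$, then $R\ge|x|\ge x\chi$.

If $x\ge0$, then $x$ has been positive and decreasing up to that point, since $x'=-x^2-a(a+2u)$. Also $s\ge a\ge x$. Hence

$$R\ge2\int_0^lx^2\,dl\ge2x\int_0^lx\,dl=x\ln(1/E).$$

Finally, $\ln(1/E)\ge\chi$ for $0<E\le1$. Indeed, the difference vanishes at $E=1$, and its $E$-derivative is $-(1-3E)^2/[E(1+3E)^2]$. This proves the claim.

Equation (9) now shows that $w>0$, and that $w$ grows at least as $\exp(2\int s\,dl)\asymp X$. Here $\asymp$ means equality up to factors bounded above and below. Since $\sigma^+\asymp X^{-1/16}$, we obtain $J_j>0$.

Consequently, **$\Xi$ and all the $J_j$ are positive near $t_N$, and they have at most isolated zeros in ${\cal I}$.** We fix $t_\perp\in{\cal I}$ away from these zeros.

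For finite $\delta$, the marginal variable $z$ must be followed beyond first order. The subspace ${\cal P}$ in which $u$, $y$ and all couplings with an inner index vanish is invariant. Put $\Theta=X^2-s^2-\xi^2$ and $\Pi=2X-2f+S_{11}+S_{NN}$. On ${\cal P}$ we have exactly

$$\begin{aligned}
X'&=2X^2-\Theta,\qquad \xi'=2X\xi,\qquad s'=(2X-\Pi)s,\\
\Theta'&=2X\Theta+2s^2\Pi,\qquad \Pi'=\tfrac12\Theta+\xi^2+\tfrac12\delta^2s^2 .
\end{aligned}\tag{11}$$

The center manifold of the fixed point can be chosen inside ${\cal P}$. The full orbit approaches an orbit on it exponentially in $\vartheta$ [12], and that orbit starts at $z=\delta\,\Xi+o(\delta)$.

To lowest order on the manifold, $\Pi'=2X\Pi$ and $\Theta'=4X\Theta$. Equation (11) then gives $\Theta/X^2=\Pi/X=(\delta^2+2z^2)/3$, and hence

$$\frac{dz}{d\vartheta}=\frac{z\,\Theta}{2X^2-\Theta}=\frac z6(\delta^2+2z^2)\big[1+O(\delta^2+z^2)\big].\tag{12}$$

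This is linear in $z^{-2}$ to leading order. Integrating, we find that the orbit leaves the ray at

$$\vartheta^*=\frac{3+o(1)}{\delta^2}\,\ln\Big(1+\frac1{2\Xi^2}\Big).\tag{13}$$

The orbit in ${\cal P}$ leaves within the quadrant $\Theta,\Pi\ge0$, which is invariant by Eq. (11). There $|z|$ increases from its exit value $z_1$ and is bounded by $1$. Moreover,

$$\Pi'\ge\xi^2\ge\tfrac12z_1^2X',\qquad(\ln|s/\xi|)'=-\Pi,\qquad\int X\,dl=\infty .$$

It follows that $s/X\to0$, and then that $|z|\to1$. Thus one outer band diverges alone. For $\Xi>0$ it is band $1$; otherwise exchange the labels.

On this final ray, $(l^*-l)(S_{11},T_{11})=(-\frac34,\frac14)$. The exponents are $\frac34$ for $S_{1k}$, $-\frac14$ for $T_{1k}$, and $0$ otherwise, so the ray attracts in the full coupling space. The actual orbit is exponentially close to ${\cal P}$ at $\vartheta^*$, and therefore converges to it when $\delta$ is small.

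It remains to follow the Cooper amplitudes between outer and inner bands, in which Eq. (3) is linear and homogeneous. The coefficient matrix consists of the $2\times2$ outer blocks of $-S$ and $-T$, plus couplings that vanish on ${\cal P}$. Relative to $X$, the latter decay as $e^{-c\vartheta}$ with $c>0$. On the center manifold the leading growth rate of the blocks is $\frac{15}{16}+O(\delta^2+z^2)$, and all their other rates are negative.

Choose a large $\vartheta_0$, at which Eq. (7) applies as $\delta\to0$. Subsequent mixing changes the leading components by $O(\delta e^{-c\vartheta_0})$, relative to their common growth factor. Letting $\vartheta_0$ grow gives

$$\sigma_j^-=\delta J_jX^{15/16}[1+o(1)]\qquad(\delta\to0,\ \vartheta\to\infty,\ \delta^2\vartheta\to0).\tag{14}$$

The same estimate leaves $S_{1j}$ and $S_{Nj}$ nonzero, with opposite signs, when the orbit exits. Since $s>0$, the outer block preserves this sign pattern and gives $|S_{1j}|'\ge-S_{11}|S_{1j}|$. The remaining terms are by then exponentially small and integrable. On the final ray we therefore have, with nonzero coefficients,

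$$|S_{1k}|\asymp X^{3/4}\qquad\text{for every }k\ne1 .\tag{15}$$

We can now determine the gaps. The flow is stopped when $gX$ reaches a small constant [13]. This happens at $\vartheta=\ln(1/g)+O(1)$, at an energy of order the primary gap $\Delta$, with $\ln(t/\Delta)\simeq l^*/g$.

The singlet pair operator of band $j$ is $O_j\propto e^{i\sqrt2\theta_j}\cos\sqrt2\phi_j$. Here $\theta_j$ is the superconducting phase and $\phi_j$ the spin field, and each factor has dimension $\frac12$ in a free band. The ray (6) pins $\phi_1$, $\phi_N$ and $\theta_1-\theta_N$, with opposite signs of $O_1$ and $O_N$ [2,5]. The final ray pins $\phi_1$ alone.

Suppose that the bands in a set $A$ are spin-gapped and share a phase $\theta$. The action and the phase correlation are then

$$\begin{gathered}
\frac1{2\pi}\int dr\,d\tau\Big[(\partial_\tau\theta)^2\sum_{j\in A}v_j^{-1}+(\partial_r\theta)^2\sum_{j\in A}v_j\Big],\\
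\big\langle e^{i\sqrt2\theta(r)}e^{-i\sqrt2\theta(0)}\big\rangle\sim r^{-\eta_A},\qquad\eta_A=\Big(\sum_{j\in A}v_j\sum_{j\in A}v_j^{-1}\Big)^{-1/2}.
\end{gathered}\tag{16}$$

The two sums are proportional to the compressibility and the charge stiffness [14], and the divergent couplings do not renormalize them. Indeed, a uniform chemical potential is absorbed by $\psi_{Rj},\psi_{Lj}\to e^{\pm i\,\delta\mu\,r/v_j}\psi_{Rj},\psi_{Lj}$. A uniform vector potential is absorbed by a common phase. Both transformations leave every Cooper and forward vertex invariant. The two responses are therefore the free ones, up to corrections of order $U$.

Pair tunneling from $A$ into a gapless band has dimension $1+\eta_A/2<2$. With dimensionless amplitude $j_0$, it opens a gap of order $\Delta\,|j_0|^{1/(1-\eta_A/2)}$ [7,8]. Equations (14) and (15) supply $j_0$ in two regimes.

(I) Let $\delta\to0$ with $g\le\delta^2$ and $\delta^2\ln(1/g)\to0$. Then $A=\{1,N\}$, $\eta_A=\frac12+O(\delta^2)$, and $|j_0|\asymp g|\sigma_j^-|\asymp\delta g^{1/16}$. Hence

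$$\boxed{\ \Delta_j/\Delta\asymp\delta^{4/3}\,(U/t)^{1/12}\quad\text{for every inner band }j.\ }\tag{17}$$

(II) Let $U\to0$ at fixed small $\delta$, so that $\ln(1/g)\gg\vartheta^*$. Then $A=\{1\}$, $\eta_A=1$, and $|j_0|\asymp g^{1/4}$. With constants that now depend on $\delta$,

$$\Delta_k/\Delta\asymp(U/t)^{1/2}\quad\text{for every }k\ne1.\tag{18}$$

Equation (18) extends the two-chain law of Ref. [9] to all $N$, and Eq. (13) gives the coefficient in the crossover scale. Equation (17) has no two-chain counterpart.

The other couplings among the gapless fields are marginal. Integrating the squares of Eqs. (14) and (15) shows that they are $O(g^{1/8})$ in regime (I) and $O(g^{1/2})$ in regime (II). They cannot compete over the remaining range of $\ln(\text{energy})$, which is $O(\ln(1/g))$.

The tunneling terms all connect to the same condensate, so they can be minimized simultaneously. Enlarging $A$ only lowers $\eta_A$, so none of them ceases to be relevant. Thus all $N$ spin fields and all $N-1$ relative phases are pinned. Near $t_N$, where $J_j>0$, the inner bands lock in phase with the faster outer band.

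The long-distance correlations follow from Eq. (16) with $A$ containing all the bands.

(A) The singlet pair correlations decay as

$$\boxed{\ \langle O_i^\dagger(r)O_j(0)\rangle\sim r^{-\eta},\qquad\eta=\Big(\sum_{k=1}^Nv_k\sum_{k=1}^Nv_k^{-1}\Big)^{-1/2}+O(U/t).\ }\tag{19}$$

The leading term is strictly less than $1/N$ by the Cauchy–Schwarz inequality.

(B) The slowest oscillating density correlation has wave number $2\sum_jk_{Fj}$ and decays as $r^{-1/\eta}$. It is generated by the product of the $2k_F$ density operators of all the bands.

(C) The spin, triplet-pair and single-band $2k_F$ density correlations decay exponentially, on the scale set by the smallest $\Delta_j$.

For three chains at light doping, Eq. (19) becomes

$$\eta=(5+2\lambda+2/\lambda)^{-1/2},\qquad\lambda=(1-t_\perp^2/2t^2)^{1/2}.$$

This applies in particular to the pair across the central and edge chains, $O_1-O_3$. At weak hopping $\eta\to\frac13$, in place of the value $\frac12$ of Ref. [5]. The exponents $\frac12$ and $2$ found there hold in regime (I) in the window $t/\Delta\ll r\ll t/\Delta_2$, whose width is given by Eq. (17). In the approximation $\delta=0$ this window is infinite. Single-pair tunneling is then forbidden by the exchange symmetry, and two-pair tunneling has dimension $3$.

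In summary, for every $N\ge3$ there is an interval of interchain hopping in which the lightly doped, weakly repulsive Hubbard ladder has a full spin gap and a pairing exponent below $1/N$. The coexistence of pairing with gapless spins holds there only up to a length fixed by Eq. (17).

We have not computed $t_-$, and the extension to all $0<t_\perp<\sqrt2\,t$ for three chains rests on the numerical flows of Refs. [3,6]. Nor have we located the possible isolated zeros of $\Xi$ and $J_j$ away from $t_N$. It would be interesting to know whether ${\cal I}$ extends to weak hopping for all $N$.

---

[1] T. M. Rice, S. Gopalan and M. Sigrist, Europhys. Lett. **23**, 445 (1993).

[2] L. Balents and M. P. A. Fisher, Phys. Rev. B **53**, 12133 (1996).

[3] E. Arrigoni, Phys. Lett. A **215**, 91 (1996); cond-mat/9509145.

[4] H. J. Schulz, cond-mat/9605075. For fully spin-gapped two- and three-chain phases, this work notes a pairing exponent of the form $1/(NK_\rho)$.

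[5] T. Kimura, K. Kuroki and H. Aoki, Phys. Rev. B **54**, R9608 (1996); cond-mat/9608126.

[6] H.-H. Lin, L. Balents and M. P. A. Fisher, Phys. Rev. B **56**, 6569 (1997). The linear instability of the two-band ray for unequal velocities is also due to these authors; see the discussion in Ref. [9].

[7] V. J. Emery, S. A. Kivelson and O. Zachar, Phys. Rev. B **59**, 15641 (1999).

[8] S. Baruch and D. Orgad, cond-mat/0410037.

[9] Y. Gannot, Y.-F. Jiang and S. A. Kivelson, Phys. Rev. B **102**, 115136 (2020); arXiv:2007.00661. Their use of the dominant coupling as flow parameter follows O. Vafek and K. Yang, Phys. Rev. B **81**, 041401 (2010).

[10] U. Ledermann, K. Le Hur and T. M. Rice, Phys. Rev. B **62**, 16383 (2000).

[11] Anomalous powers of subleading couplings, and the small gaps they open, have been studied in arXiv:0706.3727, arXiv:0911.0166 and arXiv:1107.1796. We do not claim the number $15/16$ by itself as new.

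[12] J. Carr, *Applications of Centre Manifold Theory* (Springer, 1981); N. Fenichel, Indiana Univ. Math. J. **26**, 81 (1977). We use the following form. Suppose all nonzero eigenvalues of a fixed point have negative real part. Then each nearby orbit, while it stays nearby, approaches exponentially an orbit on the center manifold. The starting point of that orbit is a $C^1$ function of the data and parameters.

[13] Corrections to the initial data, including umklapp scattering between the energies $t$ and $|\mu|$, have relative size $O(g\ln(1/\delta))$. This is $o(\delta)$ for $g\le\delta^2$. Two-loop terms have relative size $gX$ and respect the exchange symmetry at $\delta=0$. Their integral over $\vartheta$ is bounded, so they change the prefactors in Eqs. (17) and (18) but not the powers.

[14] The relation of the Luttinger parameter to compressibility and stiffness is standard; see T. Giamarchi, *Quantum Physics in One Dimension* (Oxford University Press, 2003).
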